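\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[An elementary proof of the Weinstock inequality]{An elementary proof of the Weinstock inequality\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geodesic balls are the only maximizers of the first Steklov eigenvalue among convex domains of given boundary area in $\HH^n$. For $n\geq3$, the existing proofs of this theorem rest on the inverse mean curvature flow. We give a short proof with no flow. It uses instead the fact that the part of the boundary inside a ball has no more area than the part of the sphere outside the domain. The proof is the same in every dimension, needs no smoothness of the convex domain, and also covers star-shaped mean convex domains.
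\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\HH^n$ be a bounded domain whose boundary $\Sigma$ is Lipschitz, with outward unit normal $\nu$. A number $\sigma$ is a Steklov eigenvalue of $\Omega$ if some nonzero harmonic function $u$ on $\Omega$ satisfies $\partial_\nu u=\sigma u$ on $\Sigma$. The least positive eigenvalue is
\begin{equation}\label{eq:rayleigh}
 \sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\nabla u|^2\dd v}{\int_\Sigma u^2\dd\mu}\ :\ u\in H^1(\Omega),\ u|_\Sigma\neq0,\ \int_\Sigma u\dd\mu=0\right\}.
\end{equation}

The problem of maximizing $\sigma_1$ at fixed boundary area goes back to Weinstock \cite{Weinstock}, who found that the disk is optimal among simply connected plane domains. In $\mathbb{R}^n$ the ball is optimal among convex domains, by Bucur--Ferone--Nitsch--Trombetti \cite{BFNT}, and among star-shaped mean convex domains, by Kwong--Wei \cite{KW}. At fixed volume no convexity is needed, as shown by Brock \cite{Brock} in $\mathbb{R}^n$ and by Binoy--Santhanam \cite{BS} in $\HH^n$.

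The fixed-area problem for convex domains in $\HH^n$ was posed in \cite[Open Question~4.27]{CGGS}. For $n=2$ it yields to conformal methods \cite{FS}. Gu--Li--Wan \cite{GLW} solved it for $n\geq4$. Sun--Wang--Wang \cite{SWW} then treated all $n\geq3$ at once, and another solution for $n=3$ is given in \cite{GLW2}. These three papers bound a boundary integral by means of a monotone quantity along the inverse mean curvature flow, and so depend on Gerhardt's theorem on the existence and asymptotics of that flow \cite{Gerhardt}. Gao--Wei--Zhou \cite{GWZ} extended the result to outward-minimizing domains by using the weak flow.

Our purpose is to prove the theorem by elementary means.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $\Omega\subset\HH^n$ be a bounded convex domain, and let $\Omega^*$ be a geodesic ball of the same boundary area. Then
\begin{equation}\label{eq:main}
 \sigma_1(\Omega)\leq\sigma_1(\Omega^*),
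\end{equation}
with equality exactly when $\Omega$ is a geodesic ball.
\end{theorem}

As in \cite{GLW,SWW}, we deduce it from a stronger inequality. We call a smooth bounded domain \emph{star-shaped} if every geodesic ray from some point $P\in\Omega$ meets $\Sigma$ once, and transversally. We call it \emph{mean convex} if the mean curvature $H=\dv_\Sigma\nu$ is nonnegative.

\begin{theorem}\label{thm:product}
Let $n\geq2$ and let $\Omega\subset\HH^n$ be a bounded domain which is either convex, or smooth, star-shaped and mean convex. Let $B(R)$ be a geodesic ball of the same volume. Then
\begin{equation}\label{eq:product}
 |\partial\Omega|\,\sigma_1(\Omega)\leq|\partial B(R)|\,\sigma_1(B(R)),
\end{equation}
with equality exactly when $\Omega$ is a geodesic ball.
\end{theorem}

These statements contain \cite[Theorems~1.2 and~1.3]{SWW}. A bounded convex domain is Lipschitz, as one sees in the Klein model, and we use no further regularity. In particular, the equality case for nonsmooth convex domains is obtained directly.

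\begin{remark}\label{rem:idea}
The shape of $\Omega$ enters only through the inequality
\[
 |\Sigma\cap B|\leq|\partial B\setminus\Omega|
\]
for geodesic balls $B$. Integrating it over concentric balls gives a lower bound for the denominator in \eqref{eq:rayleigh}, up to an explicit defect $D$. The numerator drops by a matching multiple of $D$, and the theorem follows. This removes the flow, the weighted volume and the auxiliary log-convex function of \cite{GLW}, as well as the slope comparison and the crossing lemma of \cite{SWW}. The only substantial theorem we quote is the isoperimetric inequality, which the earlier proofs also use.
\end{remark}

Several ingredients are borrowed. The test functions are those of \cite{BS}, and the exchange of mass between $\Omega$ and a ball of equal volume is Weinberger's \cite{Weinberger}. The vector field in Lemma~\ref{lem:boundary} is a truncation of one used in \cite{GLW}. The coefficient $2\varphi'(R)$ in Lemma~\ref{lem:energy} already occurs in the comparison density of \cite{SWW}. Lemma~\ref{lem:area} is a case of the familiar outward-minimizing property (compare \cite{FM}), proved by the standard devices of projection and calibration. Csat\'o--Giovagnoli \cite{CG} used the layer-cake formula and the projection to study continuity and monotonicity of weighted perimeters of Euclidean convex bodies. The new step is the boundary estimate of Lemma~\ref{lem:boundary} and its pairing with Lemma~\ref{lem:energy}.

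Section~\ref{sec:prelim} sets up the test functions, Section~\ref{sec:estimates} estimates the two parts of their Rayleigh quotient, and Section~\ref{sec:proof} concludes.

\section{Preliminaries}\label{sec:prelim}

The material in this section is known \cite{BS,GLW}; we include short proofs. In polar coordinates $(r,\theta)$ about a point $O$, the metric of $\HH^n$ is $\mathrm{d}r^2+\lambda^2g_{\mathbb{S}^{n-1}}$ with $\lambda=\sinh r$. We write $B(t)=\{r<t\}$ and $S(t)=\{r=t\}$. The function
\[
 h(r):=\dv\partial_r=(n-1)\coth r
\]
is decreasing. Put
\[
 \varphi(r):=\frac{1}{\lambda(r)^{n-1}}\int_0^r\lambda(t)^{n-1}\dd t,
 \qquad
 \E:=(\varphi')^2+(n-1)\frac{\varphi^2}{\lambda^2}.
\]
Then
\begin{equation}\label{eq:ode}
 \varphi'+h\varphi=1,
 \qquad
 (\lambda^{n-1}\varphi')'=(n-1)\lambda^{n-3}\varphi,
\end{equation}
where the second identity comes from differentiating the first. It gives $(\lambda^{n-1}\varphi\varphi')'=\lambda^{n-1}\E$, and hence
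\begin{equation}\label{eq:ballenergy}
 \int_{B(R)}\E\dd v=\varphi(R)\varphi'(R)\,|S(R)|.
\end{equation}
It also says that the functions $\varphi(r)\theta_i$ are harmonic, where $\theta_1,\dots,\theta_n$ are the coordinates of $\theta\in\mathbb{S}^{n-1}$.

On a ball the Steklov problem separates. The eigenvalue belonging to spherical harmonics of degree $k$ increases with $k$, because the angular part of the Dirichlet energy does. Thus $\sigma_1$ belongs to $k=1$, and
\begin{equation}\label{eq:ball}
 \sigma_1(B(R))=\frac{\varphi'(R)}{\varphi(R)}.
\end{equation}

\begin{lemma}\label{lem:phi}
On $(0,\infty)$, the functions $\varphi/\lambda$ and $\varphi'$ are positive and strictly decreasing, and $r\mapsto|S(r)|\,\sigma_1(B(r))$ is nondecreasing.
\end{lemma}

\begin{proof}
The substitution $\lambda(t)=s\lambda(r)$ gives
\[
 \frac{\varphi}{\lambda}=\int_0^1\frac{s^{n-1}\dd s}{\sqrt{1+s^2\lambda^2}},
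 \qquad
 1-\varphi'=h\varphi=(n-1)\int_0^1s^{n-1}\sqrt{\frac{1+\lambda^2}{1+s^2\lambda^2}}\dd s.
\]
The first integral is positive and strictly decreasing in $r$. For $0<s<1$, the square root in the second is strictly increasing in $r$ and less than $1/s$. So $\varphi'$ is strictly decreasing and positive.

Let $y=\lambda^{n-1}\varphi'$, so that $y(0)=\varphi(0)=0$. By \eqref{eq:ode},
\[
 (y^2)'=(n-1)\lambda^{2n-4}(\varphi^2)'\leq\big((n-1)\lambda^{2n-4}\varphi^2\big)'.
\]
Hence $y^2\leq(n-1)\lambda^{2n-4}\varphi^2$. After division by $\lambda^{n-1}$ this reads $y\varphi'\leq y'\varphi$. Thus $y/\varphi$ is nondecreasing, and by \eqref{eq:ball} it is a positive constant times $|S(r)|\,\sigma_1(B(r))$.
\end{proof}

\begin{proposition}\label{prop:test}
For every bounded Lipschitz domain $\Omega$, the origin $O\in\HH^n$ can be chosen so that
\[
 \sigma_1(\Omega)\int_\Sigma\varphi^2\dd\mu\leq\int_\Omega\E\dd v.
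\]
\end{proposition}

\begin{proof}
Let $\Phi(t)=\int_0^t\varphi$. The function $p\mapsto\int_\Sigma\Phi(\dist(p,x))\dd\mu(x)$ is $C^1$, since $\varphi(0)=0$, and it tends to infinity with $p$. Let $O$ be a minimum point. The gradient there is $-\int_\Sigma\varphi(r)\theta\dd\mu$, so each $u_i=\varphi(r)\theta_i$ has mean zero on $\Sigma$. By \eqref{eq:rayleigh}, $\sigma_1(\Omega)\int_\Sigma u_i^2\dd\mu\leq\int_\Omega|\nabla u_i|^2\dd v$. Sum over $i$, using $\sum u_i^2=\varphi^2$ and $\sum|\nabla u_i|^2=\E$.
\end{proof}

Finally, we recall the isoperimetric inequality.

\begin{theorem}[\cite{Schmidt}]\label{thm:isop}
A bounded Lipschitz domain $\Omega\subset\HH^n$ of volume $|B(R)|$ satisfies $|\Sigma|\geq|S(R)|$.
\end{theorem}

\section{Boundary and energy estimates}\label{sec:estimates}

In this section $\Omega$ is as in Theorem~\ref{thm:product}. The origin $O$ is arbitrary: it need not lie in $\Omega$, and it is unrelated to the point about which $\Omega$ is star-shaped.

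\begin{lemma}\label{lem:area}
For almost every $t>0$,
\begin{equation}\label{eq:area}
 |\Sigma\cap B(t)|\leq|S(t)\setminus\Omega|.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Convex domains.} The nearest-point projection $\pi:\HH^n\to\overline\Omega$ is $1$-Lipschitz \cite[Proposition~II.2.4]{BH}, so it does not increase $(n-1)$-dimensional Hausdorff measure. Given $x\in\Sigma\cap B(t)$, take a supporting hyperplane at $x$ and follow the perpendicular geodesic ray from $x$ away from $\Omega$. This ray misses $\Omega$, is mapped to $x$ by $\pi$, and meets $S(t)$. Hence $\Sigma\cap B(t)\subset\pi(S(t)\setminus\Omega)$, which proves \eqref{eq:area}.

\emph{Star-shaped mean convex domains} (not needed for Theorem~\ref{thm:main}). Use the Poincar\'e ball centered at $P$, with metric $\rho^2|\mathrm{d}x|^2$ and $\rho=2/(1-|x|^2)$. Extend the Euclidean outward unit normal of $\Sigma$ to a field $N$ that is constant along each ray from $0$. Since $\Omega$ is star-shaped, $N$ is smooth and $x\cdot N>0$ for $x\neq0$. The field $X=N/\rho$ has hyperbolic length one and equals $\nu$ on $\Sigma$, so $\dv X=H\geq0$ on $\Sigma$.

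Write $\dv_0$ for the Euclidean divergence. We have $\dv X=\rho^{-n}\dv_0(\rho^{n-1}N)$, and the Euclidean gradient of $\rho$ is $\rho^2x$. Therefore
\[
 \rho|x|\dv X=|x|\dv_0N+(n-1)\rho|x|\,(x\cdot N).
\]
Along each ray from $0$, the first term on the right is constant and the second is increasing. Hence $\dv X\geq0$ everywhere outside $\Omega$. By Sard's theorem, $S(t)$ is transversal to $\Sigma$ for almost every $t$. For such $t$ the divergence theorem gives
\[
 0\leq\int_{B(t)\setminus\Omega}\dv X\dd v
 =\int_{S(t)\setminus\Omega}\langle X,\partial_r\rangle\dd\mu-|\Sigma\cap B(t)|,
\]
and \eqref{eq:area} follows because $\langle X,\partial_r\rangle\leq1$.
\end{proof}

Now let $B=B(R)$ be the ball centered at $O$ with $|B|=|\Omega|$, so that $|\Omega\setminus B|=|B\setminus\Omega|$. Define
\[
 a:=\varphi(R),\qquad b:=\varphi'(R),\qquad
 D:=\int_{B\setminus\Omega}(\varphi'-b)\dd v.
\]
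By Lemma~\ref{lem:phi}, $a,b>0$ and $D\geq0$.

\begin{lemma}\label{lem:boundary}
We have
\begin{equation}\label{eq:boundary}
 \int_\Sigma\varphi^2\dd\mu\geq a\big(a|\Sigma|-2D\big).
\end{equation}
\end{lemma}

\begin{proof}
We estimate the positive and negative parts of $\varphi-a$ separately. The Lipschitz vector field $(\varphi-a)_+\partial_r$ vanishes on $B$. For $r>R$, by \eqref{eq:ode}, its divergence is
\[
 \varphi'+h(\varphi-a)=1-ah(r)\geq1-ah(R)=b.
\]
The divergence theorem on $\Omega$ therefore gives
\[
 \int_\Sigma(\varphi-a)_+\dd\mu
 \geq\int_\Sigma(\varphi-a)_+\langle\partial_r,\nu\rangle\dd\mu
 \geq b\,|\Omega\setminus B|=b\,|B\setminus\Omega|.
\]
For the negative part, Fubini's theorem and Lemma~\ref{lem:area} give
\[
 \int_\Sigma(a-\varphi)_+\dd\mu
 =\int_0^R\varphi'(t)\,|\Sigma\cap B(t)|\dd t
 \leq\int_0^R\varphi'(t)\,|S(t)\setminus\Omega|\dd t
 =\int_{B\setminus\Omega}\varphi'\dd v.
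\]
Subtracting, we get $\int_\Sigma(\varphi-a)\dd\mu\geq-D$. Now integrate the inequality $\varphi^2\geq a^2+2a(\varphi-a)$ over $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:energy}
We have
\begin{equation}\label{eq:energy}
 \int_\Omega\E\dd v\leq b\big(a|S(R)|-2D\big),
\end{equation}
and the inequality is strict unless $\Omega=B$.
\end{lemma}

\begin{proof}
By \eqref{eq:ballenergy} and $|B\setminus\Omega|=|\Omega\setminus B|$,
\[
 ab\,|S(R)|-\int_\Omega\E\dd v
 =\int_{B\setminus\Omega}\big(\E-\E(R)\big)\dd v+\int_{\Omega\setminus B}\big(\E(R)-\E\big)\dd v.
\]
Since $\varphi/\lambda$ is positive and decreasing, on $B$ we have
\[
 \E-\E(R)\geq(\varphi')^2-b^2\geq2b(\varphi'-b).
\]
So the first integral on the right is at least $2bD$. By Lemma~\ref{lem:phi}, $\E$ is strictly decreasing, so the second integral is positive unless $|\Omega\setminus B|=0$. In that case the Lipschitz domains $\Omega$ and $B$ differ by a null set, and hence coincide.
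\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Choose $O$ as in Proposition~\ref{prop:test}. Since $\E>0$, Lemma~\ref{lem:energy} and Theorem~\ref{thm:isop} show that
\[
 0<a|S(R)|-2D\leq a|\Sigma|-2D.
\]
We may therefore divide \eqref{eq:energy} by \eqref{eq:boundary}, and we find
\[
 \sigma_1(\Omega)
 \leq\frac{\int_\Omega\E\dd v}{\int_\Sigma\varphi^2\dd\mu}
 \leq\frac ba\cdot\frac{a|S(R)|-2D}{a|\Sigma|-2D}
 \leq\frac ba\cdot\frac{|S(R)|}{|\Sigma|}.
\]
The last step holds because it is equivalent to $D\,(|\Sigma|-|S(R)|)\geq0$. As $b/a=\sigma_1(B(R))$ by \eqref{eq:ball}, this is \eqref{eq:product}. Equality requires equality in \eqref{eq:energy}, so that $\Omega=B$. Conversely, geodesic balls give equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R^*$ be the radius of $\Omega^*$, and keep $|B(R)|=|\Omega|$. By Theorem~\ref{thm:isop}, $|S(R)|\leq|\Sigma|=|S(R^*)|$, so $R\leq R^*$. Theorem~\ref{thm:product} and Lemma~\ref{lem:phi} now give
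\[
 |\Sigma|\,\sigma_1(\Omega)\leq|S(R)|\,\sigma_1(B(R))\leq|S(R^*)|\,\sigma_1(B(R^*))=|\Sigma|\,\sigma_1(\Omega^*).
\]
This is \eqref{eq:main}. Equality in \eqref{eq:main} forces equality in \eqref{eq:product}, so $\Omega$ is a geodesic ball. The converse is clear.
\end{proof}

\begin{remark}
Both proofs apply to every bounded Lipschitz domain that satisfies \eqref{eq:area} for each choice of origin. Suppose, for instance, that $\Omega$ is smooth and outward minimizing, meaning that no bounded set containing it has smaller perimeter. Comparison with $\Omega\cup B(t)$ gives $|\Sigma|\leq|\Sigma\setminus B(t)|+|S(t)\setminus\Omega|$, which is \eqref{eq:area}. So the hyperbolic theorem of Gao--Wei--Zhou \cite[Theorem~1.2]{GWZ} also follows without a flow.
\end{remark}

\begin{remark}
For a convex domain in $\mathbb{R}^n$, the proof of Lemma~\ref{lem:boundary} works with $h=(n-1)/r$ and $\varphi=r/n$. Then $D=0$, and the lemma states that $\int_\Sigma|x|^2\dd\mu\geq R^2|\Sigma|$ when $|B(R)|=|\Omega|$. This is the weighted isoperimetric inequality from which the Euclidean Weinstock inequality is derived in \cite{BFNT}.
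\end{remark}

\end{document}
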